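\documentclass[12pt]{amsart}
\usepackage[myheadings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sys}{sys}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\phi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\L}{\mathcal L}

\begin{document}

\title[A short proof of filling minimality]
{A short proof of filling minimality of Finslerian 2-discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivanov's theorem that a Finsler 2-disc with
minimal geodesics has the least Holmes--Thompson area among all Finsler
discs with the same or larger boundary distances. The metrics need not be
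reversible, the boundary need not be convex, and the case of equality is
included. The proof uses one quadratic expression in the boundary distance
function. This expression is monotone, never exceeds the area, and equals
the area exactly when the geodesics are minimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the two-dimensional disc and $S=\pd D$. A metric $\phi$ on $D$
defines a distance $d_\phi$, and the restriction of $d_\phi$ to $S\times S$
is called the \textit{boundary distance function} of~$\phi$. This function
does not determine the area, since shortest paths between boundary points
may avoid a large part of the disc. It does bound the area from below, and
the filling problem of Gromov \cite{Gromov} asks for the best such bound.

Ivanov \cite{I02,I11} proved that, among discs, the best bound is attained
by every metric whose geodesics are shortest paths. The purpose of this
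paper is to give a simpler proof of his theorem.

\subsection{Minimal fillings}
We work with Finsler metrics, of which Riemannian metrics are a special
case. A \textit{Finsler metric} on $D$ is a function
$\phi:TD\to[0,\infty)$ which is positively homogeneous of degree one on the
fibers, is positive and smooth off the zero section ($C^2$ is enough), and
is such that $\phi^2$ has positive definite Hessian on each
$T_xD\setminus\{0\}$. It is \textit{reversible} if $\phi(-v)=\phi(v)$ for
all~$v$. We do not assume this, so $d_\phi$ need not be symmetric.

Let $B_x^*=\{u\in T_x^*D: u(v)\le\phi(v)\text{ for all }v\in T_xD\}$ be the
dual unit ball at~$x$. By area we always mean the
\textit{Holmes--Thompson area} \cite{HT},
\[
 \area(D,\phi)=\frac1\pi\int_D|B_x^*|\,dx ,
\]
where $dx$ and $|\cdot|$ are the Lebesgue measures in coordinates on $D$
and in the dual coordinates on $T_x^*D$. For a Riemannian metric this is
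the usual area.

A metric \textit{has minimal geodesics} if each of its geodesics lying in
$D\setminus S$ is a shortest path in~$D$. By continuity, the same is then
true for geodesics that meet $S$ only at their endpoints.

\begin{theorem}[Ivanov \cite{I11}]\label{main}
Let $\phi_0$ and $\phi$ be Finsler metrics on $D$ with boundary distance
functions $a$ and $b$, respectively. If $\phi_0$ has minimal geodesics and
$a\le b$, then
\[
 \area(D,\phi_0)\le\area(D,\phi).
\]
The areas are equal if and only if $\phi$ has minimal geodesics and $a=b$.
\end{theorem}

\subsection{The proof and earlier work}
Identify $S$ with $\R/2\pi\Z$. For Lipschitz functions $f,g$ on $S\times S$
put
\begin{equation}\label{Q}
 Q(f,g)=-\frac1{2\pi}\int_{S\times S}\pd_1f\cdot\pd_2g\;ds\,dt ,
\end{equation}
where $\pd_1$ and $\pd_2$ are the two partial derivatives. The inequality
of Theorem~\ref{main} is the chain
\begin{equation}\label{chain}
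 \area(D,\phi_0)=Q(a,a)\le Q(b,a)\le Q(b,b)\le\area(D,\phi).
\end{equation}
The three inequalities come from the fact that two paths in a disc with
alternating endpoints on the boundary must meet
(sections \ref{sec-finsler} and~\ref{sec-form}). The identity on the left
is a form of Santal\'o's formula. It is proved in section~\ref{sec-main},
by a lemma that also settles the case of equality.

Several of the ingredients are known. Integrals of the type \eqref{Q} go
back to Mukhometov~\cite{Mu}. For simple Finsler metrics, the formula
$\area(D,\phi)=Q(b,b)$ is in \cite[Section~2]{I13}, with the observation
that it is not monotone on arbitrary functions. Comparing two areas through
a mixed term, as in the middle of \eqref{chain}, is the argument of Croke
and Dairbekov \cite{CD}, which builds on work of Bonahon and Otal
(cf.~\cite{Otal}). Koehler \cite{K} extended it to pairs of simple
reversible Finsler metrics. In \cite{CD} and \cite{K} the geodesics of
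\emph{both} metrics are assumed to be minimal. Our point is that this
assumption on $\phi$ can be replaced by the elementary inequality
$Q(b,b)\le\area(D,\phi)$, which holds for every metric. To prove it we
apply Stokes' formula to polygons formed by differentials of distance
functions. This device is taken from \cite{I02,I11} and originates
in~\cite{BI}.

The proof in \cite{I11} extends the $\phi_0$-distance functions from $S$
into $(D,\phi)$ by a supremum formula, and shows that the differentials of
the extensions are cyclically ordered. This requires a study of directions
of shortest paths, of the points where the supremum is attained, and of
configurations of six points on a circle. The case of equality is treated
there by perturbing the metric. None of these steps is needed here.
Another approach, for reversible metrics, approximates the metric by a
system of curves and then uncrosses the curves. Cossarini \cite{C} used it
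to reprove the minimality of the hemisphere among discs, and Cossarini and
Sabourau \cite{CS26} used it to remove the assumption on the competing
metric from the closed surface theorem of~\cite{CD}. We need no
approximation of the metric.

\subsection{Pu's inequality}
Let $\sys(\phi)$ denote the least length of a noncontractible loop. The
last inequality in \eqref{chain} alone implies the Finsler version of Pu's
theorem~\cite{Pu}, see section~\ref{sec-pu}.

\begin{theorem}[Ivanov \cite{I11}]\label{pu}
Every reversible Finsler metric $\phi$ on $\RP^2$ satisfies
$\area(\RP^2,\phi)\ge\frac2\pi\sys(\phi)^2$.
\end{theorem}

\subsection{Remarks}
1. The three inequalities in \eqref{chain} use neither geodesics nor
smoothness. So the inequality of Theorem~\ref{main} is proved here for any
continuous field $\phi$ of (possibly non-symmetric) norms.

2. Lemma~\ref{crossing} fails on surfaces of positive genus, and the proof
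says nothing about Gromov's filling area conjecture for such surfaces.

\section{Finsler metrics and crossing paths}\label{sec-finsler}

We choose coordinates in which $D$ is the closed unit disc in $\R^2$,
parameterize $S$ by the polar angle $s\in\R/2\pi\Z$, and denote by $\tau_s$
the velocity of this parameterization. Geodesics and shortest paths have
unit speed. To solve the geodesic equation up to the boundary we extend the
metric slightly beyond $D$, but distances are always measured within~$D$.

We use the following textbook facts, cf.~\cite{Shen}. The function $d_\phi$
is Lipschitz on $D\times D$. Any two points are joined by a shortest path,
and its parts lying in $D\setminus S$ are geodesics. The curve
$U_x^*=\pd B_x^*$ is strictly convex. For a unit vector $v\in T_xD$ there
is exactly one $\L(v)\in B_x^*$ with $\L(v)(v)=1$, and the
\textit{Legendre transform} $\L$ is a diffeomorphism from the unit tangent
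bundle onto $U^*D=\bigcup_xU_x^*$. It carries the geodesic flow to the Reeb
flow of the form $\alpha=u_1\,dx_1+u_2\,dx_2$ on $U^*D$. Finally, if a
geodesic with initial velocity $v$ is varied so that its starting point
moves with velocity $w$ and its endpoint stays fixed, then the derivative
of its length is $-\L(v)(w)$.

The topology of the disc enters only through the next lemma. Its first part
is the classical Monge inequality.

\begin{lemma}\label{crossing}
Let $\phi$ be a Finsler metric on $D$ with boundary distance function~$b$.

1. If $s<s'<t<t'<s+2\pi$, then
\begin{equation}\label{monge}
 b(s',t)-b(s,t)\le b(s',t')-b(s,t').
\end{equation}

2. Let $x,y\in D$ and $g(p)=d_\phi(p,y)-d_\phi(p,x)$. If
$p_1,p_2,p_3,p_4\in S$ are distinct and cyclically ordered, then
$\min\{g(p_1),g(p_3)\}\le\max\{g(p_2),g(p_4)\}$.
\end{lemma}

\begin{proof}
If a shortest path from $p$ to $x$ meets a shortest path from $q$ to $y$,
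we can exchange their final parts at a common point and obtain
\begin{equation}\label{exchange}
 d_\phi(p,y)+d_\phi(q,x)\le d_\phi(p,x)+d_\phi(q,y).
\end{equation}
In part 1, a path from $s$ to $t$ must meet a path from $s'$ to $t'$, and
\eqref{exchange} becomes \eqref{monge}. In part~2, take shortest paths from
$p_1$ and $p_3$ to $x$, and from $p_2$ and $p_4$ to~$y$. The union of the
first two connects $p_1$ with $p_3$, so it meets the union of the last two.
By \eqref{exchange}, $g(p_j)\le g(p_k)$ for some odd $j$ and even~$k$.
\end{proof}

\section{The bilinear form}\label{sec-form}

\begin{prop}\label{monotone}
If $a$ and $b$ are boundary distance functions and $a\le b$, then
\[
 Q(a,a)\le Q(b,a)\le Q(b,b).
\]
\end{prop}

\begin{proof}
The function $h=b-a$ is Lipschitz, nonnegative, and zero on the diagonal.
We must show that $Q(b,h)\ge0$ and $Q(h,a)\ge0$.

For almost every $s$, the bounded function $m(t)=\pd_1b(s,t)$ is defined
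for almost all~$t$. By \eqref{monge} with $s'\downarrow s$, it is
nondecreasing on $(s,s+2\pi)$. Since $h(s,\cdot)$ vanishes at both ends of
this interval, integration by parts gives
\[
 -\int_s^{s+2\pi}m(t)\,\pd_2h(s,t)\,dt
 =\int_{(s,s+2\pi)}h(s,t)\,dm(t)\ge0 .
\]
Integrating over $s$, we get $Q(b,h)\ge0$. Likewise, \eqref{monge} for $a$
with $t'\downarrow t$ shows that $s\mapsto\pd_2a(s,t)$ is nondecreasing on
$(t-2\pi,t)$, and integration by parts in $s$ gives $Q(h,a)\ge0$.
\end{proof}

For $s\in S$ let $f_s=d_\phi(s,\cdot)$. Since
$f_s(y)-f_s(x)\le d_\phi(x,y)$, the differential $d_xf_s$ at an interior
point belongs to $B_x^*$ whenever it exists.

\begin{prop}\label{bound}
Every Finsler metric $\phi$ on $D$ with boundary distance function $b$
satisfies $Q(b,b)\le\area(D,\phi)$. More generally,
\[
 Q(b,b)\le\frac1\pi\int_D|K_x|\,dx
\]
if $K_x\subset T_x^*D$, $x\in D\setminus S$, are compact convex sets of
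measurable area $|K_x|$ such that $K_x$ contains all those $d_xf_s$,
$s\in S$, that exist.
\end{prop}

\begin{proof}
Fix $n\ge4$ and $s\in S$, and put $\delta=2\pi/n$ and $s_j=s+j\delta$ for
$j\in\Z/n\Z$. At almost every interior point $x$ all the functions
$f_{s_j}$ are differentiable. Let $P\subset K_x$ be the closed polygonal
line with consecutive vertices $w_j=d_xf_{s_j}$, and let $(u_1,u_2)$ be the
coordinates in $T_x^*D$.

A line $\{u_1=c\}$ containing no vertex is crossed by $P$ at most twice.
Indeed, otherwise four vertices, taken in the cyclic order of their
indices, would lie alternately to the right and to the left of it. As the
first coordinate of $w_j$ is $\pd f_{s_j}/\pd x_1$, this contradicts
Lemma~\ref{crossing}(2) for $y=x+(\ep,0)$ and small $\ep>0$. If there are
two crossings, they have opposite directions, and the distance between them
is at most the length of $K_x\cap\{u_1=c\}$. Integrating over $c$, we obtain
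\begin{equation}\label{polygon}
 \frac12\sum_j\det(w_j,w_{j+1})=-\oint_Pu_2\,du_1\le|K_x| .
\end{equation}

Stokes' formula, which extends to Lipschitz functions by mollification,
gives
\[
 \int_Ddf\wedge dg=-\int_Sg\,df=-\int_S(g-f)\,df .
\]
Apply it to $f=f_{s_j}$ and $g=f_{s_{j+1}}$ and sum over~$j$. By
\eqref{polygon},
\[
 -\sum_j\int_S\bigl(b(s_j+\delta,t)-b(s_j,t)\bigr)\,\pd_2b(s_j,t)\,dt
 \le2\int_D|K_x|\,dx .
\]
The average of this inequality over $s\in[0,\delta]$ is
\[
 -\int_{S\times S}\frac{b(s+\delta,t)-b(s,t)}{\delta}\;\pd_2b(s,t)\,ds\,dt
 \le2\int_D|K_x|\,dx .
\]
As $n\to\infty$, the left-hand side tends to $2\pi Q(b,b)$ by dominated
convergence. The first assertion is the case $K_x=B_x^*$.
\end{proof}

\section{Proof of Pu's inequality}\label{sec-pu}

This section is not used in the proof of Theorem~\ref{main}. Let
$L=\sys(\phi)$. As usual, we cut $\RP^2$ along a shortest noncontractible
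loop and get a disc with boundary of length $2L$. A path between opposite
boundary points closes up to a noncontractible loop in $\RP^2$, so these
points are at distance~$L$. By reversibility and the triangle inequality,
$b$ is the intrinsic distance of the boundary circle. Choose the
coordinates so that $S$ has constant speed $L/\pi$. Then
$\pd_1b=-\pd_2b=\pm L/\pi$ almost everywhere, hence $Q(b,b)=2L^2/\pi$.
Theorem~\ref{pu} now follows from Proposition~\ref{bound}.

\section{Proof of Theorem \ref{main}}\label{sec-main}

In the two lemmas and the proposition below, $\phi$ is any metric with
minimal geodesics and $b$ is its boundary distance function.

To a unit vector $v$ at $s\in S$ we assign the number $\xi=-\L(v)(\tau_s)$.
The tangent line to $U_s^*$ at $\L(v)$ is $\{u:u(v)=1\}$, so $\xi$ has
critical points only where $v$ is tangent to~$S$. Therefore $\xi$ is a
coordinate on the open arc of inward unit vectors, with range
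\[
 I_s=\bigl(-\phi(\tau_s),\,\phi(-\tau_s)\bigr).
\]
Let $\Gamma=\{(s,\xi):s\in S,\ \xi\in I_s\}$. For $(s,\xi)\in\Gamma$, let
$\gamma_{s,\xi}$ be the geodesic with the corresponding initial velocity,
continued until it first returns to~$S$. It does return, because a minimal
geodesic is no longer than the diameter of~$D$. Being a shortest path, it
ends at a point $T(s,\xi)\in(s,s+2\pi)$ and has length
$\ell(s,\xi)=b(s,T(s,\xi))$. The function $\ell$ is lower semicontinuous,
and hence $T$ is Borel measurable.

The first lemma is Santal\'o's formula (cf.\ e.g.~\cite{CS24}). We include
the standard argument.

\begin{lemma}\label{santalo}
$\displaystyle 2\pi\area(D,\phi)=\int_\Gamma\ell(s,\xi)\,ds\,d\xi$.
\end{lemma}

\begin{proof}
Since $\alpha\wedge d\alpha=-(u_1\,du_2-u_2\,du_1)\wedge dx_1\wedge dx_2$,
the total volume of $U^*D$ with respect to this form is
$2\int_D|B_x^*|\,dx=2\pi\area(D,\phi)$. The map
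$\Phi(s,\xi,\rho)=\L(\dot\gamma_{s,\xi}(\rho))$, $0<\rho<\ell(s,\xi)$, is
injective. Its image has full measure, because every geodesic followed
backwards reaches $S$, and the trajectories that start tangentially to $S$
form a two-dimensional subset of $U^*D$. The flow preserves
$\alpha\wedge d\alpha$, the contraction of this form with the generator of
the flow is $d\alpha$, and $\alpha=-\xi\,ds$ at $\rho=0$. Hence
$\Phi^*(\alpha\wedge d\alpha)=\pm ds\wedge d\xi\wedge d\rho$, and the
formula follows.
\end{proof}

The second lemma says that $\pd_1b(s,\cdot)$ is, up to a constant, the
distribution function of the exit point $T(s,\cdot)$. For the inequality we
need it only with $a=b$.

\begin{lemma}\label{exit}
Let $a\le b$ be a boundary distance function such that
$a(s,T(s,\xi))=b(s,T(s,\xi))$ for almost all $(s,\xi)\in\Gamma$. Then for
almost all $s\in S$ and $r\in(s,s+2\pi)$,
\begin{equation}\label{distribution}
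 \pd_1a(s,r)=-\phi(\tau_s)+\bigl|\{\xi\in I_s:T(s,\xi)<r\}\bigr| ,
\end{equation}
where $|\cdot|$ is the Lebesgue measure on the line.
\end{lemma}

\begin{proof}
Fix $s$ for which the assumption holds for almost all $\xi\in I_s$. Fix $r$
such that $c=\pd_1a(s,r)$ exists and the set $\{\xi:T(s,\xi)=r\}$ has
measure zero; the latter condition excludes only countably many~$r$. By the
triangle inequality and $a\le b$,
\[
 -b(s,s+\sigma)\le a(s+\sigma,r)-a(s,r)\le b(s+\sigma,s).
\]
Bounding $b$ by lengths of boundary arcs and letting $\sigma\downarrow0$,
we see that $c$ lies in the closure of~$I_s$.

Now take $\xi$ such that $t=T(s,\xi)$ satisfies $t\ne r$ and
$a(s,t)=b(s,t)$. Rotate each point $\gamma_{s,\xi}(\rho)$ about the center
of $D$ through the angle $\sigma(1-\rho/\ell)$, where $\ell=\ell(s,\xi)$.
This gives a path in $D$ from $s+\sigma$ to $t$. By the first variation
formula, its $\phi$-length is $b(s,t)+\xi\sigma+o(\sigma)$ as $\sigma\to0$.
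Hence
\[
 a(s+\sigma,t)-a(s,t)\le b(s+\sigma,t)-b(s,t)\le\xi\sigma+o(\sigma).
\]
If $\sigma$ is small and has the sign of $t-r$, then \eqref{monge} for $a$
gives
\[
 c\sigma+o(\sigma)=a(s+\sigma,r)-a(s,r)\le a(s+\sigma,t)-a(s,t).
\]
Thus $\xi\ge c$ if $t>r$, and $\xi\le c$ if $t<r$. So the set in
\eqref{distribution} agrees with the interval $(-\phi(\tau_s),c)$ up to
measure zero.
\end{proof}

\begin{prop}\label{chords}
If $k$ is a Lipschitz function on $S\times S$ vanishing on the diagonal,
then
\[
 Q(b,k)=\frac1{2\pi}\int_\Gamma k(s,T(s,\xi))\,ds\,d\xi .
\]
In particular, $Q(b,b)=\area(D,\phi)$.
\end{prop}

\begin{proof}
Use \eqref{distribution} with $a=b$. The term $-\phi(\tau_s)$ contributes
nothing, since $\int_S\pd_2k(s,r)\,dr=0$. By Fubini's theorem, for almost
every $s$,
\[
 -\int_S\pd_1b\cdot\pd_2k\,dr
 =-\int_{I_s}\int_{T(s,\xi)}^{s+2\pi}\pd_2k(s,r)\,dr\,d\xi
 =\int_{I_s}k(s,T(s,\xi))\,d\xi .
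\]
Integrate over~$s$. For the last assertion, take $k=b$ and apply
Lemma~\ref{santalo}.
\end{proof}

\subsection*{Proof of the inequality}
Let $\phi_0$, $\phi$, $a$, $b$ be as in Theorem~\ref{main}.
Proposition~\ref{chords} applied to $\phi_0$ gives the identity in
\eqref{chain}. Propositions \ref{monotone} and~\ref{bound} give the three
inequalities. Hence $\area(D,\phi_0)\le\area(D,\phi)$.

\subsection*{The equality case}
If $\phi$ has minimal geodesics and $a=b$, then both areas equal $Q(b,b)$
by Proposition~\ref{chords}. Conversely, assume that the areas are equal,
so that equality holds throughout \eqref{chain}.

Suppose that $\phi$ has a non-minimal geodesic in $D\setminus S$, and let
$L$ be its length. Let $W\subset U^*D$ consist of the covectors
$\L(\dot\gamma(L))$ for all non-minimal geodesics
$\gamma:[0,L]\to D\setminus S$. This set is nonempty and open. If $f_s$ is
differentiable at an interior point $x$ and $v$ is the final velocity of a
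shortest path from $s$ to $x$, then $d_xf_s(v)=1$, and so $d_xf_s=\L(v)$.
This covector is not in $W$: otherwise, by uniqueness of geodesics, the
shortest path would end with a non-minimal geodesic. Therefore
Proposition~\ref{bound} applies to $K_x=\conv(U_x^*\setminus W)$, whose
area is upper semicontinuous in~$x$. By strict convexity, $|K_x|<|B_x^*|$
for all $x$ in the projection of $W$, which is a nonempty open set. Hence
$Q(b,b)<\area(D,\phi)$, a contradiction.

Thus $\phi$ has minimal geodesics, and Proposition~\ref{chords} applies to
it. Taking $k=b-a$, we get
\[
 \frac1{2\pi}\int_\Gamma(b-a)(s,T(s,\xi))\,ds\,d\xi=Q(b,b)-Q(b,a)=0 .
\]
The integrand is nonnegative, so $a$ satisfies the assumption of
Lemma~\ref{exit}. So does $b$, and the right-hand side of
\eqref{distribution} is the same for both. Hence $\pd_1a=\pd_1b$ almost
everywhere. Since $a$ and $b$ are Lipschitz and vanish on the diagonal,
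$a=b$. Theorem~\ref{main} is proved.

\end{document}
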